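\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Global Existence and $H^1$ Convergence to Equilibrium for the
One-dimensional Viscous Radiative and Reactive Gas with Arbitrary
Conductivity and Reaction Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Cauchy problem of the one-dimensional viscous radiative and reactive gas, global solutions with large data have been known when the conductivity exponent $b$ and the Arrhenius exponent $\beta$ satisfy $b>12/7$ and $0\le\beta<b+9$, and the reactant has finite total mass. We remove all three restrictions. For every $b\ge0$, every $\beta\ge0$ and every $H^1$ perturbation of the equilibrium with positive specific volume and temperature and with reactant fraction in $[0,1]$, there is a unique global solution. Its specific volume and temperature are bounded above and below uniformly in time, and it converges to the equilibrium in $H^1$. This includes the endpoint $L^2$, which the earlier results do not cover. The main step is a local upper bound for the temperature which needs no estimate of derivatives.
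\end{abstract}

\section{Introduction}

The subject of this paper is the following model of a radiating gas in which an exothermic reaction takes place, written in the Lagrangian mass coordinate $x\in\R$ (see \cite{Ducomet,LZ,UT07}):
\begin{equation}\label{sys}
\begin{aligned}
v_t-u_x&=0,\\
u_t+p_x&=\Big(\frac{\mu u_x}{v}\Big)_x,\\
e_t+pu_x&=\frac{\mu u_x^2}{v}+\Big(\frac{\kappa\theta_x}{v}\Big)_x+\lambda\phi z,\\
z_t&=\Big(\frac{dz_x}{v^2}\Big)_x-\phi z .
\end{aligned}
\end{equation}
The unknowns are the specific volume $v$, the velocity $u$, the temperature $\theta$ and the mass fraction $z$ of the reactant. The viscosity $\mu$, the heat release $\lambda$ and the diffusion coefficient $d$ are positive constants. The pressure and the internal energy contain a Stefan--Boltzmann term,
\begin{equation}\label{pe}
p=\frac{R\theta}{v}+\frac{a\theta^4}{3},\qquad e=C_v\theta+av\theta^4,
\end{equation}
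and the reaction rate and the heat conductivity are
\begin{equation}\label{phikappa}
\phi=K\theta^\beta\exp\Big(-\frac A\theta\Big),\qquad \kappa=\kappa_1+\kappa_2v\theta^b .
\end{equation}
Here $R,a,C_v,K,A,\kappa_1>0$ and $\kappa_2\ge0$. If $\kappa_2=0$ we put $b=0$. We prescribe
\begin{equation}\label{data}
(v,u,\theta,z)|_{t=0}=(v_0,u_0,\theta_0,z_0),\qquad
\lim_{|x|\to\infty}(v_0,u_0,\theta_0,z_0)(x)=(1,0,1,0).
\end{equation}

We first recall what is known for large data. On a bounded interval there are results for two kinds of boundary conditions.
\begin{itemize}
\item With the stress prescribed at the boundary, Umehara and Tani \cite{UT07,UT08} obtained global solutions for $b\ge3$, $0\le\beta<b+9$. Jiang and Zheng \cite{JZ12} treated $b\ge2$ and described the large-time behavior. Qin and Yao \cite{QY} proved global existence for $b\ge0$, $0\le\beta<b+9$, with bounds that depend on time.
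\item With fixed ends, global existence and asymptotic behavior were studied by Ducomet \cite{Ducomet}, and by Jiang and Zheng \cite{JZ14} for $b\ge2$, $0\le\beta<b+9$. Zhang and Zhang \cite{ZhZh} proved global existence with constant conductivity allowed and $\beta$ restricted.
\end{itemize}
The Cauchy problem was first solved by Liao and Zhao \cite{LZ}, for $b>\frac{11}{3}$, $0\le\beta<b+9$ and $H^1$ data with $z_0\in L^1(\R)$ and $u_t|_{t=0}\in L^2(\R)$. Liao \cite{Liao} removed the last condition and enlarged the range to
\[
b>\tfrac{12}{7},\qquad 0\le\beta<b+9,
\]
still assuming $z_0\in L^1(\R)$. This is the best result we know of. In both papers the perturbation is shown to decay in $L^q(\R)$ for $2<q\le\infty$. The endpoint $q=2$ is also absent from the theorem of Li and Liang \cite{LL} for the ideal gas. Q.~Zhao and Zhu \cite{ZZ} recently reached it for small data without reaction, under a condition on the pressure which excludes the ideal gas, or under an additional integrability assumption on the solution.

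This leaves the following question. {\it Does the equilibrium $(1,0,1,0)$ attract all admissible $H^1$ data in the $H^1$ norm, whatever the values of $b$ and $\beta$?} The answer is yes.

\begin{theorem}\label{main}
Suppose that
\begin{itemize}
\item the exponents $b\ge0$ and $\beta\ge0$ are arbitrary;
\item the initial data satisfy
\begin{equation}\label{hyp}
(v_0-1,u_0,\theta_0-1,z_0)\in H^1(\R),\qquad \inf_\R v_0>0,\qquad\inf_\R\theta_0>0,\qquad 0\le z_0\le1 .
\end{equation}
\end{itemize}
Then \eqref{sys}--\eqref{data} has a unique global solution, in the class defined at the beginning of Section~2. It satisfies
\begin{equation}\label{bounds}
C^{-1}\le v\le C,\qquad C^{-1}\le\theta\le C,\qquad 0\le z\le1\qquad\text{on }[0,\infty)\times\R,
\end{equation}
and
\begin{equation}\label{energy}
\sup_{t\ge0}\|(v-1,u,\theta-1,z)(t)\|_{H^1}^2+\int_0^\infty\Big(\|v_x\|_{L^2}^2+\|(u_x,\theta_x,z_x)\|_{H^1}^2\Big)dt\le C .
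\end{equation}
Moreover,
\begin{equation}\label{limit}
\lim_{t\to\infty}\|(v-1,u,\theta-1)(t)\|_{H^1}=0,\qquad \|z(t)\|_{H^1}\le Ce^{-t/C}.
\end{equation}
The constant $C$ depends only on the parameters in \eqref{sys}--\eqref{phikappa}, on $\inf v_0$, on $\inf\theta_0$ and on $\|(v_0-1,u_0,\theta_0-1,z_0)\|_{H^1}$.
\end{theorem}

\begin{remark}
We make three comments on the theorem.
\begin{itemize}
\item Since $z_0$ need not be integrable, the total heat released by the reaction may be infinite.
\item The only properties of $\kappa$ and $\phi$ that we use are their smoothness for $v,\theta>0$ and the inequalities
\begin{equation}\label{struct}
c\big(1+\min\{1,v\}\theta^b\big)\le\kappa\le C(1+v)(1+\theta^b),\qquad 0<\phi\le C(1+\theta)^\beta .
\end{equation}
The theorem therefore holds for all smooth $\kappa(v,\theta)$ and $\phi(\theta)$ satisfying \eqref{struct}.
\item The proof of $L^2$ convergence uses only the estimates \eqref{bounds}--\eqref{energy}, the decay of $z$ and of the first derivatives, and strict hyperbolicity at the equilibrium. It applies equally to the solutions of \cite{LL}. It gives no rate of convergence for $(v,u,\theta)$.
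\end{itemize}
\end{remark}

We now describe the difficulties and the proof. In \cite{LZ,Liao} the temperature is bounded together with several norms of derivatives, following Kawohl \cite{Kawohl}. The restrictions on $b$ and $\beta$ are what makes this system of inequalities close. The condition $z_0\in L^1$ enters earlier, in the basic entropy estimate. We reverse the order, and prove local pointwise bounds before we have any global entropy estimate.

\begin{itemize}
\item[(i).] A local bound for the entropy gives local bounds for $v$ (Lemma~\ref{Lv}). This is a variant of the representation formula of Kazhikhov and Shelukhin \cite{KS}, which was localized by Jiang \cite{Jiang} and used for \eqref{sys} in \cite{LZ,Liao}.
\item[(ii).] However fast the reaction is, it consumes at most $C\rho$ of reactant in a parabolic cylinder of radius $\rho$. The viscous heating obeys a similar bound. We use these facts in a level set iteration of De Giorgi--Stampacchia type \cite{Stamp}, applied to the lengths of the intervals on which $\theta$ is large. As in potential estimates for equations with measure data \cite{KM}, the length scale shrinks as the level rises. This bounds $\theta$ for all $b$ and $\beta$ (Lemma~\ref{Ltheta}). The corresponding fact for semilinear reaction--diffusion systems, that any polynomial reaction rate is admissible, was proved by a duality method in \cite{HMP}.
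\item[(iii).] Let $N$ be the size of the relative entropy and its dissipation. Up to time $n$, the local bounds can fail in at most $Cn^2N^{3/2}$ unit cells. In the other cells the reactant decays exponentially. It follows that the reaction adds at most $CN^{3/4}$ to the relative entropy, so that $N$ is bounded (Lemmas~\ref{Lcell} and~\ref{LN}).
\item[(iv).] The lower bound for $\theta$ and the $H^1$ estimates then follow along the lines of \cite{LL,LZ,WZ} (Lemmas~\ref{Llow} and~\ref{LH1}).
\item[(v).] An interaction functional of the type introduced by Glimm \cite{Glimm} and Bony \cite{Bony} shows that products of waves of different families are square integrable in space-time. A functional of this type was recently used for viscous rarefaction waves by He, Huang, Liu and Xu \cite{HHLX}. We combine it with a family of approximate entropies of linear growth to obtain convergence in $L^2$.
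\end{itemize}

Section~2 contains the a priori estimates, and Section~3 the proof of Theorem~\ref{main}.

\bigbreak
\noindent{\bf Notations:} The letters $c$ and $C$ denote positive constants with the dependence stated in Theorem~\ref{main}. In Lemmas~\ref{Lv} and~\ref{Ltheta} they may also depend on the number $E$ in the hypothesis. They never depend on $T$ or on the position of an interval. We write $f\sim g$ for $cg\le f\le Cg$, and $\|\cdot\|$, $\|\cdot\|_\infty$ for the norms of $L^2(\R)$, $L^\infty(\R)$. Finally,
\[
k=\frac\kappa v,\qquad D=\frac d{v^2},\qquad \sigma=\frac{\mu u_x}{v}-p,\qquad \bar p=p(1,1).
\]

\section{Some a priori estimates}

By a solution on $[0,T]$ we mean one with $\inf v>0$, $\inf\theta>0$ and
\begin{gather*}
(v-1,u,\theta-1,z)\in C([0,T];H^1(\R)),\\
(u_x,\theta_x,z_x)\in L^2(0,T;H^1(\R)),\qquad (u_t,\theta_t,z_t)\in L^2(0,T;L^2(\R)).
\end{gather*}
We use the standard local theory in this class, as in \cite[Section 2]{LZ}. Under \eqref{hyp} there is a unique solution on an interval $[0,t_1]$, where $t_1>0$ depends only on lower bounds for $v_0,\theta_0$ and an upper bound for the $H^1$ norm in \eqref{hyp}. The maximum principle gives $0\le z\le1$. The solution is constructed by freezing the coefficients, estimating the iterates in $H^1$ and their differences in $L^2$, and integrability of $z_0$ plays no role. The scheme is written out for a closely related system in \cite[Section 2]{ZZ}.

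Throughout this section $(v,u,\theta,z)$ is a solution on $[0,T]$, $T<\infty$, with data satisfying \eqref{hyp}. The third equation of \eqref{sys} is equivalent to
\begin{equation}\label{temp}
e_\theta\theta_t=(k\theta_x)_x+\frac{\mu u_x^2}{v}-\theta p_\theta u_x+\lambda\phi z,\qquad
e_\theta=C_v+4av\theta^3,\quad p_\theta=\frac Rv+\frac{4a}3\theta^3 .
\end{equation}
As in \cite{LZ}, we introduce the relative entropy and its dissipation,
\begin{gather*}
\eta=\frac{u^2}2+C_v(\theta-\ln\theta-1)+R(v-\ln v-1)+\frac a3v(\theta-1)^2(3\theta^2+2\theta+1),\\
\cD=\frac{\mu u_x^2}{v\theta}+\frac{k\theta_x^2}{\theta^2}.
\end{gather*}
For an interval $I$ we put $\cE_I(t)=\int_I\eta\,dx$ and $V_I(t)=\int_I\cD\,dx$, and we omit the subscript when $I=\R$. Note that
\begin{equation}\label{coer}
u^2+v+\theta+v\theta+v\theta^4\le C(1+\eta).
\end{equation}

Our first lemma records the basic identities.

\begin{lemma}\label{Lbasic}
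Let $F_0=(1-\theta^{-1})k\theta_x+\mu uu_x/v-u(p-\bar p)$ and $F=F_0+\lambda Dz_x$. Then
\begin{gather}
\eta_t+\cD=(F_0)_x+\lambda\phi z\Big(1-\frac1\theta\Big),\qquad (\eta+\lambda z)_t\le F_x,\label{ent}\\
\|z(t)\|^2+2\int_0^t\!\!\int_\R(Dz_x^2+\phi z^2)\,dx\,ds=\|z_0\|^2 .\label{zL2}
\end{gather}
\end{lemma}

\begin{proof}
The entropy $S=C_v\ln\theta+R\ln v+\frac43av\theta^3$ and the total energy satisfy
\[
S_t=\Big(\frac{k\theta_x}{\theta}\Big)_x+\cD+\frac{\lambda\phi z}\theta,\qquad
\Big(e+\frac{u^2}2\Big)_t=(u\sigma+k\theta_x)_x+\lambda\phi z .
\]
Up to a constant, $\eta=e+u^2/2+\bar pv-S$. This gives the identity in \eqref{ent}, and adding $\lambda$ times the equation for $z$ gives the inequality. Multiplying the equation for $z$ by $z$ gives \eqref{zL2}.
\end{proof}

We next bound the specific volume on a unit interval, using information from that interval only.

\begin{lemma}\label{Lv}
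Let $I$ be an interval of length $1$, and suppose that $\sup_{t\le T}\cE_I(t)+\int_0^TV_I\,dt\le E$. Then $v\sim1$ on $[0,T]\times I$.
\end{lemma}

\begin{proof}
Jensen's inequality and \eqref{coer} give $\int_Iv\,dx\sim1$, $\int_I\theta\,dx\sim1$ and $\int_I(u^2+v\theta^4)\,dx\le C$. Since $\kappa\ge c$,
\[
\osc_I\theta^2\le2V_I^{1/2}\Big(\int_I\frac{v\theta^4}{\kappa}dx\Big)^{1/2}\le CV_I^{1/2}.
\]
Hence, on $I$,
\begin{equation}\label{osc}
c-CV_I^{1/2}\le\theta^2\le C+CV_I^{1/2},\qquad \osc_I\theta^4\le C\big(V_I^{1/2}+V_I\big).
\end{equation}

Let $x_1$ be the left endpoint of $I$, and put
\[
\psi(t,x)=\int_{x_1}^xu(t,y)\,dy,\qquad \xi=\frac{ve^{-\psi/\mu}}{\int_Ive^{-\psi/\mu}dx},\qquad r=\frac\xi v .
\]
Then $|\psi|\le C$, $r\sim1$ and $\int_I\xi\,dx=1$. From $\psi_t=\sigma-\sigma(t,x_1)$ and $\sigma=\mu(\ln v)_t-p$ we get $\mu(ve^{-\psi/\mu})_t=ve^{-\psi/\mu}(p+\sigma(t,x_1))$. The normalization removes $\sigma(t,x_1)$, and leaves $\mu\xi_t=\xi(p-\int_I\xi p\,dx)$. In other words,
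\[
\mu\xi_t+h\xi=Rr\theta,\qquad h=R\int_Ir\theta\,dx+\frac a3\Big(\int_I\xi\theta^4dx-\theta^4\Big).
\]
By \eqref{osc} and Young's inequality, $c-CV_I\le h\le C+CV_I$. Therefore
\[
c(t-s)-C\le\int_s^th(\tau,x)\,d\tau\le C(t-s)+C,\qquad 0\le s\le t\le T .
\]
Solving the equation for $\xi$, and using $\xi(0,x)\sim1$, we find
\[
ce^{-Ct}+c\int_0^te^{-C(t-s)}\theta(s,x)\,ds\le\xi(t,x)\le C+C\int_0^te^{-c(t-s)}\big(1+V_I(s)\big)ds\le C .
\]
By \eqref{osc}, $\theta(s,x)\ge c$ outside a set of times of measure at most $T_0$, where $T_0\le C$. For $t\ge T_0+1$, the integral on the left is thus bounded below by its part over $[t-T_0-1,t]$, which is at least $c$. For $t\le T_0+1$ we use the first term on the left. Hence $\xi\sim1$, and so $v\sim1$.
\end{proof}

To bound the temperature we need the De Giorgi--Nash--Moser estimate, in the following form.

\begin{lemma}[{\cite[Chapter III, Theorems 8.1 and 10.1]{LSU}}]\label{LDG}
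Let $\nu\le A_0(s,y)\le\nu^{-1}$ be measurable, and let $f$ be a weak solution of $f_s=(A_0f_y+g)_y$ in $(0,S)\times(-2,2)$, in the energy class. Suppose that
\[
\sup_{0\le s\le S}\big(\|f(s)\|_{L^2(-2,2)}+\|g(s)\|_{L^2(-2,2)}\big)+\|f(0)\|_{C^{1/2}[-2,2]}\le H .
\]
There are $\alpha\in(0,\frac12]$ and $C_\nu$, depending only on $\nu$, such that
\[
|f(s,y)-f(s',y')|\le C_\nu H\big(|y-y'|+|s-s'|^{1/2}\big)^\alpha,\qquad s,s'\in[0,S],\quad y,y'\in[-1,1].
\]
\end{lemma}

Here $g^2$ is locally in $L^4_sL^1_y$, which is an admissible class in one space dimension. The constants do not depend on $S$, because the cited local estimates can be applied on overlapping time intervals of unit length.

The next lemma is the main step of the paper.

\begin{lemma}\label{Ltheta}
Let $J$ be an interval of length $3$, and let $I$ be its middle third. Suppose that $\sup_{t\le T}\cE_J(t)+\int_0^TV_J\,dt\le E$. Then $\theta\le C$ on $[0,T]\times I$.
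\end{lemma}

\begin{proof}
By Lemma~\ref{Lv} and \eqref{coer},
\begin{equation}\label{loc}
v\sim1\ \text{ on }[0,T]\times J,\qquad \sup_{t\le T}\int_J(u^2+\theta^4)\,dx\le C .
\end{equation}
Let $\delta(x)=\dist(x,\R\setminus J)$. Let $\delta\theta$ attain its maximum over $[0,T]\times\bar J$ at $(t_*,x_*)$, and put $M=\theta(t_*,x_*)$. Since $1\le\delta\le\frac32$ on $I$ and $\delta\le\frac32$ everywhere, it suffices to bound $M$ under the assumption $M\delta(x_*)\ge8$. After a translation, $x_*=0$. For $|x|\le4/M$ we have $\delta(x)\ge\delta(0)/2$. Hence, for $0\le t\le T$,
\begin{equation}\label{2M}
\theta(t,x)\le2M\quad\text{if }|x|\le\frac4M,\qquad\qquad \int_{|x|\le4/M}p^2dx\le CM^4,
\end{equation}
where the second bound uses \eqref{loc}. We shall reach a contradiction if $M$ exceeds a suitable constant. In particular, we assume $M\ge2\|\theta_0\|_\infty$.

\medskip
\noindent{\bf Step 1: the heat supplied to a small cylinder.} Put $f=u_x^2+\phi z$. We claim that there is $\gamma\in(0,1]$ such that
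\begin{equation}\label{morrey}
\int_{t_1}^{t_2}\!\!\int_{|x-x_0|<\rho}f\,dx\,dt\le C\rho M^2(M^2\rho)^\gamma
\end{equation}
whenever $|x_0|\le3/M$, $0<\rho\le\frac12M^{-2}$ and $0\le t_1\le t_2\le\min\{T,t_1+\rho^2\}$.

The function $\tilde u(s,y)=M^{-1}u(M^{-4}s,x_0+M^{-2}y)$ satisfies
\[
\tilde u_s=\Big(\frac{\mu\tilde u_y}v-M^{-3}p\Big)_y .
\]
By \eqref{loc} and \eqref{2M}, both $\tilde u$ and $M^{-3}p$ are bounded in $L^2(-2,2)$, uniformly in $s$. Also $\|\tilde u(0)\|_{C^{1/2}}\le C\|u_0\|_{H^1}$. Lemma~\ref{LDG} gives, with $\bar u=u(t_1,x_0)$,
\[
|u-\bar u|\le CM(M^2\rho)^\alpha\qquad\text{for }t_1\le t\le t_2,\quad|x-x_0|\le2\rho .
\]
Let $0\le\chi\le1$ be a cut-off function which equals $1$ for $|x-x_0|\le\rho$, vanishes for $|x-x_0|\ge2\rho$, and satisfies $|\chi'|\le1/\rho$. Test the momentum equation with $(u-\bar u)\chi^2$. Using Young's inequality and \eqref{2M}, we obtain
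\[
\int_{t_1}^{t_2}\!\!\int u_x^2\chi^2\le C\rho M^2(M^2\rho)^{2\alpha}+C\rho^2M^4\le C\rho M^2(M^2\rho)^{2\alpha}.
\]

Since $0\le z\le1$, testing the equation for $z$ with $z\chi^2$ gives $\int_{t_1}^{t_2}\!\int z_x^2\chi^2\le C\rho$. Testing it with $\chi^2$ then gives
\[
\int_{t_1}^{t_2}\!\!\int\phi z\chi^2\le\int z(t_1)\chi^2+C\int_{t_1}^{t_2}\!\!\int|z_x|\chi|\chi'|\le C\rho .
\]
The left side is also at most $C\rho^3M^\beta$, by \eqref{2M}. It is therefore at most $C\rho(\rho^2M^\beta)^{\gamma/2}$ for any $\gamma\in(0,1]$. This proves \eqref{morrey} with $\gamma=\min\{2\alpha,4/(\beta+1)\}$.

\medskip
\noindent{\bf Step 2: an energy estimate above a level.} For $M/2\le L\le3M/4$ put
\[
\Lambda(x)=L+2M^2|x|,\qquad w_L=(\theta-\Lambda)_+\quad\text{for }|x|\le1/M .
\]
By \eqref{2M}, $w_L=0$ for $3/(4M)\le|x|\le1/M$, and we extend $w_L$ by zero to $\R$. Let $\ell(L)$ be the supremum, over $t\in[0,T]$, of the lengths of the connected components of $\{x:w_L(t,x)>0\}$. The function $\ell$ is nonincreasing, and \eqref{loc} gives
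\begin{equation}\label{ell0}
\ell(L)\le CM^{-4}.
\end{equation}
Also $\ell(L)>0$, since $w_L(t_*,0)\ge M/4$.

Fix $L$, and write $w=w_L$ and $\ell=\ell(L)$. On $\{w>0\}$ we have $M/2\le\Lambda\le\theta\le2M$, so that $k\sim M^b$, $e_\theta\sim M^3$ and $\theta p_\theta\le CM^4$. The function
\[
G=\int_0^we_\theta(v,\Lambda+s)\,s\,ds
\]
satisfies $G\sim M^3w^2$, $G|_{t=0}=0$ and $0\le G_v\le CM^4w$. Since $G_t=we_\theta\theta_t+G_vu_x$, it follows from \eqref{temp} that
\begin{equation}\label{Gt}
G_t\le w(k\theta_x)_x+CM(f+M^8)\mathbf 1_{\{w>0\}} .
\end{equation}

Take any $x_0\in\R$ and $0<\epsilon\le1$, and put $\omega(x)=\exp(-\epsilon|x-x_0|/\ell)$. Apply Poincar\'e's inequality on each component of $\{w>0\}$. On such a component $\omega$ varies by a factor less than $3$, so
\begin{equation}\label{poin}
\int w^2\omega\,dx\le3\ell^2\int w_x^2\omega\,dx .
\end{equation}
On $\{w>0\}$ we have $\theta_x=w_x+\Lambda'$ with $|\Lambda'|=2M^2$. Therefore
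\[
\int w(k\theta_x)_x\omega\,dx\le-cM^b\int w_x^2\omega\,dx+CM^b\int\big(M^4+\epsilon^2\ell^{-2}w^2\big)\omega\,dx .
\]
We fix $\epsilon$ so small that the last term is absorbed by means of \eqref{poin}. Then $\int\omega\,dx\le C\ell$. With $Y(t)=\int G\omega\,dx$ and $\tau=\ell^2M^{3-b}$, we obtain from \eqref{Gt} and \eqref{poin} that
\[
Y'+\frac c\tau Y\le C\ell(M^{b+4}+M^9)+CM\int_{|x|\le1/M}f\omega\,dx,\qquad Y(0)=0 .
\]

Put $\rho=\ell M^{3/2}$. Then $\ell\le\rho$, and $\tau\le\rho^2$ because $b\ge0$. By \eqref{ell0}, $\rho\le CM^{-5/2}\le\frac12M^{-2}$ if $M$ is large. Hence
\[
Y(t)\le C\ell^3M^{12}+CM\int_0^t\!\!\int_{|x|\le1/M}\exp\Big(-\frac{c(t-s)}{\rho^2}-\frac{\epsilon|x-x_0|}{\rho}\Big)f(s,x)\,dx\,ds .
\]
Cover the domain of integration by a grid of cylinders of radius $\rho$ and height at most $\rho^2$. Apply \eqref{morrey} to each cylinder and sum the exponential weights. Using \eqref{ell0} for the first term, we get
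\[
Y(t)\le C\ell M^4(M^4\ell)^2+C\rho M^3(M^2\rho)^\gamma\le C\ell M^{9/2}(M^4\ell)^\gamma .
\]
Since $G\sim M^3w^2$, this means that
\begin{equation}\label{wL2}
\int w^2(t,x)\,\omega(x)\,dx\le CM^{3/2}\ell(M^4\ell)^\gamma\qquad\text{for all }t\in[0,T],\ x_0\in\R .
\end{equation}

\medskip
\noindent{\bf Step 3: iteration.} Let $L<L'\le3M/4$. A component of $\{w_{L'}(t)>0\}$ has length at most $\ell(L)$, and $w_L>L'-L$ on it. Choosing $x_0$ in this component, we deduce from \eqref{wL2} that
\[
(L'-L)^2\ell(L')\le CM^{3/2}\ell(L)\big(M^4\ell(L)\big)^\gamma .
\]
Put $L_n=(\frac34-2^{-n-2})M$ and $y_n=M^4\ell(L_n)$. There is a constant $C_0$ such that
\[
y_0\le C_0,\qquad y_{n+1}\le C_04^nM^{-1/2}y_n^{1+\gamma}.
\]
If $M^{1/2}\ge4^{1/\gamma}C_0^{1+\gamma}$, induction gives $y_n\le C_04^{-n/\gamma}$. This is impossible, because $y_n\ge M^4\ell(3M/4)>0$ for all $n$. Hence $M\le C$.
\end{proof}

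We turn to the global entropy estimate. Define the finite number
\begin{equation}\label{N}
N=1+\sup_{t\le T}\cE(t)+\int_0^TV\,dt .
\end{equation}
If $z_0\in L^1(\R)$, then $\int_0^T\!\int\phi z\le\|z_0\|_{L^1}$, and \eqref{ent} bounds $N$ at once. The next two lemmas bound $N$ without this assumption. The first one says that the local entropy stays bounded wherever a certain space-time integral is small. We put
\[
q=\eta+\cD+Dz_x^2,\qquad T_n=\min\{n,T\}.
\]

\begin{lemma}\label{Lcell}
There are constants $E_*$ and $\epsilon_*\in(0,1)$, independent of $N$, with the following property. Let $n\ge1$ and $j$ be integers, and let $J_i=[j-1-i,j+2+i]$ for $0\le i\le4$. If
\begin{equation}\label{good}
\int_0^{T_n}\!\!\int_{J_4}q\,dx\,dt\le\frac{\epsilon_*^2}{nN^{1/2}},
\end{equation}
then $\cE_{J_0}(t)\le E_*$ for $0\le t\le T_n$.
\end{lemma}

\begin{proof}
Put $\varsigma=\epsilon_*N^{-1/4}$, $A_*=1+\cE(0)+11\lambda$ and $E_*=2A_*$. Let
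\[
\Gamma=\Big\{x\in J_4:\int_0^{T_n}q(t,x)\,dt\le\frac{2\varsigma^2}n\Big\}.
\]
By \eqref{good}, $|J_4\setminus\Gamma|\le\frac12$. For $x\in\Gamma$, \eqref{coer} gives $\int_0^{T_n}\theta\,dt\le Cn$. Thus for $t\le T_n$,
\[
\big|\sqrt{v(t,x)}-\sqrt{v_0(x)}\big|\le\frac12\Big(\int_0^{T_n}\frac{u_x^2}{v\theta}dt\Big)^{1/2}\Big(\int_0^{T_n}\theta\,dt\Big)^{1/2}\le C\varsigma .
\]
If $\epsilon_*$ is small, it follows that $v\sim1$ on $[0,T_n]\times\Gamma$.

Let $T'\le T_n$ be the largest time such that $\cE_{J_0}\le E_*$ on $[0,T']$. For $t\le T'$ we have $\min_{J_0}\theta\le C$. Put
\[
Q(t)=\int_{J_4}q\,dx,\qquad m_i(t)=1+\cE_{J_i}(t)\le1+Q(t).
\]
By \eqref{struct}, $\theta^{b+1}/k\le C(\theta+v\theta)$. The Cauchy--Schwarz inequality and \eqref{coer} therefore give
\[
\int_{J_i}|u_x|\,dx+\int_{J_i}\big|(\theta^{(b+1)/2})_x\big|\,dx\le C(Qm_i)^{1/2}.
\]
Consequently, for $t\le T'$,
\[
\sup_{J_i}|u|\le C(Qm_i)^{1/2},\qquad \sup_{J_i}\theta^{b+1}\le C(1+Qm_i).
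\]
On $\Gamma$ we have $k\le C(1+\theta^b)$ and $p\le C(1+v\theta^4)$. The four terms of $F$ can now be estimated on $\Gamma_i=\Gamma\cap J_i$:
\begin{gather*}
\int_{\Gamma_i}|1-\theta^{-1}|\,k|\theta_x|\,dx\le Q^{1/2}\Big(\int_{\Gamma_i}k(1+\theta)^2dx\Big)^{1/2}\le CQ^{1/2}\big(m_i(1+Qm_i)\big)^{1/2},\\
\int_{\Gamma_i}\frac{|uu_x|}v\,dx\le CQm_i,\qquad
\int_{\Gamma_i}|u||p-\bar p|\,dx\le C(Qm_i)^{1/2}m_i,\qquad
\int_{\Gamma_i}D|z_x|\,dx\le CQ^{1/2}.
\end{gather*}
Since $1\le m_i\le1+Q$, each right side is at most $Cm_i(Q^{1/2}+Q)$. By \eqref{good}, $\int_0^{T_n}(Q^{1/2}+Q)\,dt\le2\varsigma$. With $A_i=\sup_{t\le T'}m_i(t)$, we conclude that
\[
\int_0^{T'}\!\!\int_{\Gamma_i}|F|\,dx\,dt\le C\varsigma A_i .
\]

For $1\le i\le4$, the set $J_i\setminus J_{i-1}$ consists of two unit intervals, and each of them meets $\Gamma$ in a set of measure at least $\frac12$. Integrate the inequality in \eqref{ent} over $(0,t)\times(x_1,x_2)$, and average over $x_1$ and $x_2$ in these two sets. This yields
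\[
A_{i-1}\le A_*+C_1\varsigma A_i,\qquad 1\le i\le4 .
\]
Choose $\epsilon_*\le1/(2C_1)$, so that $C_1\varsigma\le\frac12N^{-1/4}$. Since $A_4\le N$, four applications of this inequality give $A_0\le2A_*+\frac1{16}$. Hence $\cE_{J_0}\le A_0-1<E_*$ on $[0,T']$, and $T'=T_n$ by continuity.
\end{proof}

We can now close the entropy estimate.

\begin{lemma}\label{LN}
We have $N\le C$. Moreover, $v\sim1$ and $\theta\le C$ on $[0,T]\times\R$.
\end{lemma}

\begin{proof}
Let $g=(1-\theta^{-1})_+$, so that $0\le g\le1$ and $g^2\le C\eta$. Integrating the identity in \eqref{ent}, we get
\begin{equation}\label{Nbound}
N\le C+2\lambda\int_0^T\!\!\int_\R\phi zg\,dx\,dt .
\end{equation}

For integers $1\le n<T+1$, let $\cB_n$ be the union of the cells $[j,j+1]$ for which \eqref{good} fails. By \eqref{zL2} and \eqref{N}, $\int_0^{T_n}\!\int_\R q\le CnN$. The intervals $J_4$ have bounded overlap, so
\begin{equation}\label{count}
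|\cB_n|\le Cn^2N^{3/2}.
\end{equation}
Let $I$ be any other cell. By Lemma~\ref{Lcell}, we may apply Lemmas~\ref{Lv} and~\ref{Ltheta} on $[0,T_n]$ with $E=E_*+1$. Thus
\begin{equation}\label{goodcell}
v\sim1,\qquad\theta\le C,\qquad\cE_I\le C\qquad\text{on }[0,T_n]\times I .
\end{equation}
The bound for $\cE_I$ shows that, at each time, $\theta\ge c$ on a subset of $I$ of measure at least $\frac12$. On this subset $\phi\ge c$. Poincar\'e's inequality then gives, for every $y\in H^1(I)$ and $t\le T_n$,
\begin{equation}\label{poin2}
\int_Iy^2dx\le C\int_I(Dy_x^2+\phi y^2)\,dx .
\end{equation}

Let $\cB=\bigcup_n[n-1,T_n)\times\cB_n$. We split $z=y+r$, where $y$ solves the linear problem
\[
y_t=(Dy_x)_x-\phi y-\mathbf 1_\cB\,y,\qquad y|_{t=0}=z_0 .
\]
Then $r_t=(Dr_x)_x-\phi r+\mathbf 1_\cB\,y$ and $r|_{t=0}=0$. These equations are uniformly parabolic with bounded coefficients on $[0,T]$, so $y$ is well defined in the energy class, and $y,r\ge0$. The energy identity for $y$ is
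\[
\frac12\frac d{dt}\|y\|^2+\int_\R\big(Dy_x^2+\phi y^2+\mathbf 1_\cB\,y^2\big)dx=0 .
\]
By \eqref{poin2}, the integral is at least $c\|y\|^2$. Hence
\begin{equation}\label{ydecay}
\|y(t)\|^2+\int_t^T\!\!\int_\R Dy_x^2\,dx\,ds\le Ce^{-2ct}.
\end{equation}

We estimate the integral in \eqref{Nbound} in three parts. First, integrate the equation for $r$ over $(0,T)\times\R$. This is justified by cutting off at $|x|\sim L$, since the error is $O(L^{-1/2})$ as $L\to\infty$. By \eqref{count} and \eqref{ydecay},
\[
\int_0^T\!\!\int_\R\phi r\le\iint_\cB y\le C\sum_ne^{-cn}|\cB_n|^{1/2}\le CN^{3/4}.
\]
Second, let $\chi_n=(1-\dist(x,\cB_n))_+$. Then $\|\chi_n\|_{H^1}^2\le C|\cB_n|$. Moreover $\chi_n'=0$ almost everywhere on $\cB_n$, while $D\le C$ outside $\cB_n$ for $t\le T_n$. Testing the equation for $y$ with $\chi_n$ gives
\[
\int_{n-1}^{T_n}\!\!\int_{\cB_n}\phi y\le\int_\R y(n-1,x)\chi_n\,dx+\int_{n-1}^{T_n}\!\!\int_\R D|y_x||\chi_n'|\le Ce^{-cn}|\cB_n|^{1/2}.
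\]
Summing over $n$, we find $\iint_\cB\phi y\le CN^{3/4}$. Third, $\phi\le C$ outside $\cB$ by \eqref{goodcell}, so
\[
\iint_{([0,T]\times\R)\setminus\cB}\phi yg\le C\int_0^T\|y\|\|g\|\,dt\le CN^{1/2}.
\]
Thus \eqref{Nbound} gives $N\le C+CN^{3/4}$, and $N\le C$. The pointwise bounds follow from Lemmas~\ref{Lv} and~\ref{Ltheta}, applied to every interval with $E=N$.
\end{proof}

As a consequence of Lemma~\ref{LN} and \eqref{zL2}, we have
\begin{equation}\label{L2}
\sup_{t\le T}\|(v-1,u,\theta-1,z)(t)\|^2+\int_0^T\|(u_x,\theta_x,z_x)\|^2dt\le C .
\end{equation}
The following lemma bounds the temperature from below.

\begin{lemma}\label{Llow}
We have $\theta\ge c$ on $[0,T]\times\R$, and
\begin{equation}\label{zexp}
\|z(t)\|^2+\int_t^T\|z_x\|^2ds\le Ce^{-2ct},\qquad0\le t\le T .
\end{equation}
\end{lemma}

\begin{proof}
Completing the square in \eqref{temp} and using Lemma~\ref{LN}, we get
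\[
e_\theta\theta_t-(k\theta_x)_x\ge-\frac{v\theta^2p_\theta^2}{4\mu}\ge-C\theta^2 .
\]
Since $e_\theta\ge C_v$, comparison with a spatially constant subsolution gives
\begin{equation}\label{comp}
\inf_\R\theta(t,\cdot)\ge\Big(\frac1{\inf_\R\theta(s,\cdot)}+C(t-s)\Big)^{-1},\qquad0\le s\le t\le T .
\end{equation}
By \eqref{L2}, $\int_0^T\|\theta-1\|_\infty^4dt\le C\int_0^T\|\theta_x\|^2dt\le C$. The set of times at which $\inf\theta<\frac12$ therefore has measure at most $C$. So for each $t$ there is $s\in[0,t]$ with $t-s\le C$ such that either $s=0$ or $\inf\theta(s,\cdot)\ge\frac12$. Now \eqref{comp} gives $\theta\ge c$. It follows that $\phi\ge c$, and \eqref{zexp} follows from \eqref{zL2}.
\end{proof}

It remains to estimate the derivatives.

\begin{lemma}\label{LH1}
We have
\[
\sup_{t\le T}\|(v_x,u_x,\theta_x,z_x)(t)\|^2+\int_0^T\|(v_x,u_{xx},\theta_{xx},z_{xx})\|^2dt\le C .
\]
\end{lemma}

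\begin{proof}
By now $v\sim1$ and $\theta\sim1$. Multiplying $\mu(v_x/v)_t=u_t+p_x$ by $v_x/v$ gives
\[
\frac d{dt}\int_\R\Big(\frac{\mu v_x^2}{2v^2}-\frac{uv_x}v\Big)dx+\int_\R\frac{R\theta v_x^2}{v^3}dx=\int_\R\frac{u_x^2+p_\theta\theta_xv_x}{v}\,dx .
\]
By \eqref{L2} and Young's inequality, $\sup_t\|v_x\|^2+\int_0^T\|v_x\|^2dt\le C$.

Multiply the equations for $u$ and $z$ by $-u_{xx}$ and $-z_{xx}$. Since $\|v_xu_x\|^2\le C\|u_x\|\|u_{xx}\|$, and similarly for $z$, we get
\begin{align}
\frac d{dt}\|u_x\|^2+c\|u_{xx}\|^2&\le C\|(v_x,u_x,\theta_x)\|^2,\label{ux}\\
\frac d{dt}\|z_x\|^2+c\|z_{xx}\|^2&\le C\|(z,z_x)\|^2 .\label{zx}
\end{align}
Integration in time gives the estimates for $u$ and $z$. In particular, the function $h=\mu u_x^2/v-\theta p_\theta u_x+\lambda\phi z$ satisfies $\int_0^T\|h\|^2dt\le C$.

The heat flux $\zeta=k\theta_x$ satisfies
\[
\zeta_x=e_\theta\theta_t-h,\qquad \zeta_t=(k\theta_t)_x-k_v(v_x\theta_t-u_x\theta_x),
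\]
so that $\zeta\in L^2(0,T;H^1)$ and $\zeta_t\in L^2(0,T;H^{-1})$. Pairing the second identity with $\zeta$, we find
\begin{align*}
\frac12\frac d{dt}\|\zeta\|^2+\int_\R ke_\theta\theta_t^2dx
&=\int_\R k\theta_th\,dx-\int_\R k_v\zeta(v_x\theta_t-u_x\theta_x)\,dx\\
&\le C\|\theta_t\|\|h\|+C\|\zeta\|_\infty\big(\|\theta_t\|+\|\zeta\|\big).
\end{align*}
Since $\|\zeta\|_\infty^2\le C\|\zeta\|(\|\theta_t\|+\|h\|)$, Young's inequality yields
\begin{equation}\label{thx}
\frac d{dt}\|\zeta\|^2+c\|\theta_t\|^2\le C\big(\|\zeta\|^2+\|h\|^2\big).
\end{equation}
By \eqref{L2}, this bounds $\sup_t\|\theta_x\|$ and $\int_0^T\|\zeta\|_{H^1}^2dt$. Finally, $k\theta_{xx}=\zeta_x-k_x\theta_x$ and $\|k_x\theta_x\|\le C\|\zeta\|_\infty$, which gives the bound for $\theta_{xx}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We proceed in four steps.

\medskip
\noindent{\bf Step 1: global existence and decay of the derivatives.} The constants in Lemmas~\ref{LN}--\ref{LH1} and in \eqref{L2} do not depend on $T$. They control the quantities that determine the local existence time. The local solution therefore extends to a unique global one, which satisfies \eqref{bounds} and \eqref{energy}.

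Let $X$ be one of the functions $\|u_x\|^2$, $\|\zeta\|^2$ and $\|v_x/v\|^2$. Then $X$ and the positive part of $X'$ are integrable on $(0,\infty)$. This follows from \eqref{energy} together with \eqref{ux}, \eqref{thx} and the identity $(v_x/v)_t=(u_x/v)_x$, respectively. Hence $X(t)\to0$, and
\begin{equation}\label{grad}
\|(v_x,u_x,\theta_x)(t)\|+\|(v-1,u,\theta-1)(t)\|_\infty\to0\qquad\text{as }t\to\infty .
\end{equation}
For $t\ge1$, integrate \eqref{zx} from $s$ to $t$ and average over $s\in[t-1,t]$. By \eqref{zexp}, this gives $\|z(t)\|_{H^1}\le Ce^{-ct}$. It remains to prove that $\|(v-1,u,\theta-1)(t)\|\to0$.

\medskip
\noindent{\bf Step 2: approximate entropies.} Put $W=(v-1,\,u,\,e+u^2/2-e(1,1))$. Then
\[
W_t+f(W)_x=\Big(0,\ \frac{\mu u_x}v,\ \frac{\mu uu_x}v+k\theta_x\Big)_x+(0,0,\lambda\phi z),\qquad f(W)=(-u,\,p-\bar p,\,up).
\]
The flux $f$ is smooth in the convex set where $v>0$ and $e>0$, and $W$ stays in a compact subset of this set. The matrix $f'(0)$ has the three distinct eigenvalues
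\[
0,\qquad\pm\Big(\frac{\theta p_\theta^2}{e_\theta}-p_v\Big)^{1/2}\Big|_{v=\theta=1}=\pm\Big(\frac{(R+4a/3)^2}{C_v+4a}+R\Big)^{1/2},
\]
which we denote by $s_1<s_2<s_3$. Let $w=(w_1,w_2,w_3)$ be the coordinates of $W$ in a basis of eigenvectors. Then $|w|\sim|(v-1,u,\theta-1)|$ and $|w_x|\sim|(v_x,u_x,\theta_x)|$. Taylor's formula gives
\begin{equation}\label{diag}
w_{i,t}+s_iw_{i,x}+\sum_{j,l}c_{ijl}w_jw_{l,x}=B_{i,x}+g_i,
\end{equation}
where the $c_{ijl}$ are constants, $|B_i|\le C|w_x|$ and $|g_i|\le C(|w|^2|w_x|+z)$.

Let $\Psi$ be a smooth function with $\Psi(0)=\Psi'(0)=0$ and $|\Psi''|\le2$. Put $H(s)=s\Psi'(s)$, so that $|H(s)|\le2s^2$ and $|H'(s)|\le4|s|$. Put also
\[
\Pi=\sum_{i<j}|w_iw_j|.
\]
We multiply \eqref{diag} by $\Psi'(w_i)$. There are three kinds of terms $\Psi'(w_i)w_jw_{l,x}$.
\begin{itemize}
\item If $j\ne i$, the term is bounded by $2\Pi|w_x|$.
\item If $j=l=i$, it equals $\partial_x\int_0^{w_i}H(s)\,ds$.
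\item If $j=i$ and $l\ne i$, it equals $(H(w_i)w_l)_x-H'(w_i)w_lw_{i,x}$, and the second part is bounded by $4\Pi|w_x|$.
\end{itemize}
For the viscous term we write $\Psi'(w_i)B_{i,x}=(\Psi'(w_i)B_i)_x-\Psi''(w_i)w_{i,x}B_i$. We arrive at
\begin{equation}\label{balance}
\Psi(w_i)_t+\big(s_i\Psi(w_i)+q_i\big)_x=r_i,
\end{equation}
where, with constants independent of $\Psi$,
\begin{equation}\label{qr}
|q_i|\le C\big(w_i^2|w|+|w||w_x|\big),\qquad
|r_i|\le\mathcal R:=C\big(|w_x|^2+|w|^3|w_x|+|w|z+\Pi|w_x|\big).
\end{equation}

\medskip
\noindent{\bf Step 3: the interaction estimate.} By \eqref{energy} and \eqref{zexp},
\begin{equation}\label{w6}
\int_0^\infty\!\!\int_\R|w|^6\le C\int_0^\infty\|w\|^4\|w_x\|^2dt\le C,\qquad\int_0^\infty\!\!\int_\R|w|z\le C .
\end{equation}
Let $P(t)=\|\Pi\|_{L^2((0,t)\times\R)}$, which is finite for each $t$. Then
\begin{equation}\label{R}
\int_0^t\!\!\int_\R\mathcal R\le C\big(1+P(t)\big).
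\end{equation}
For $i>j$ define
\[
\mathcal I_{ij}(t)=\iint_{x<x'}w_i^2(t,x)\,w_j^2(t,x')\,dx\,dx',\qquad\text{so that}\qquad0\le\mathcal I_{ij}\le C .
\]
Using \eqref{balance} with $\Psi(s)=s^2$, we obtain
\[
\mathcal I_{ij}'+(s_i-s_j)\int_\R w_i^2w_j^2\,dx\le\int_\R\big(q_jw_i^2-q_iw_j^2\big)dx+C\int_\R\mathcal R\,dx .
\]
By \eqref{qr}, $|q_j|w_i^2+|q_i|w_j^2\le C|w|^3(\Pi+|w_x|)$. Integrate in time and sum over $i>j$. By \eqref{w6} and \eqref{R}, we get $P(t)^2\le C(1+P(t))$. Hence $P$ is bounded, and
\begin{equation}\label{RL1}
\mathcal R\in L^1((0,\infty)\times\R).
\end{equation}

\medskip
\noindent{\bf Step 4: convergence in $L^2$.} For $\delta>0$ let $\Psi_\delta(s)=2\delta(\sqrt{\delta^2+s^2}-\delta)$. This function is admissible in Step~2, and
\[
0\le\Psi_\delta(s)\le\min\{s^2,2\delta|s|\},\qquad\Psi_\delta(s)\ge\frac{s^2}2\quad\text{for }|s|\le\delta .
\]
Integrating \eqref{balance} gives, for $0\le t_0\le t$,
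\[
\int_\R\Psi_\delta(w_i(t,x))\,dx\le\int_\R\Psi_\delta(w_i(t_0,x))\,dx+\int_{t_0}^\infty\!\!\int_\R\mathcal R .
\]
By \eqref{grad}, $\|w_i(t)\|_\infty\le\delta$ for all large $t$. Therefore
\[
\frac12\limsup_{t\to\infty}\|w_i(t)\|^2\le\int_\R\Psi_\delta(w_i(t_0,x))\,dx+\int_{t_0}^\infty\!\!\int_\R\mathcal R .
\]
As $\delta\to0$ with $t_0$ fixed, the first term on the right tends to zero by dominated convergence. The second term does not depend on $\delta$, and by \eqref{RL1} it tends to zero as $t_0\to\infty$. Thus $\|w(t)\|\to0$. Together with \eqref{grad}, this proves \eqref{limit} and Theorem~\ref{main}. \qed

\end{document}
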